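\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcQ{\mathcal{Q}}
\def\mcG{\mathcal{G}}
\def\mcB{\mathcal{B}}
\def\mcN{\mathcal{N}}
\def\mcD{\mathcal{D}}
\def\bm{\mathbf{m}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\capa{\operatorname{cap}}

\numberwithin{equation}{section}

\begin{document}
\title{Sub-Gaussian heat kernel estimates from scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 60J35, 28A80, 31E05.}
\keywords{Sub-Gaussian heat kernel estimates, scaling limits, Dirichlet forms, Sierpinski carpet like fractals}

\begin{abstract}
We prove that the random walk on a graph satisfies two-sided sub-Gaussian heat kernel estimates if and only if every sequence of its rescalings has a subsequence converging to an irreducible process with a regular Dirichlet form. The convergence is from averaged initial laws, and no estimate on the limits is assumed. On Sierpinski carpet like fractals, we show that the Kusuoka--Zhou inequality is necessary and sufficient for the walks on the cell graphs to be tight, in some time scale, with continuous ergodic limits. In particular, on the counter-example of Cao and Qiu, no time scale makes the walks converge to an irreducible diffusion.
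\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Diffusions on infinitely ramified fractals are usually built in two steps: one proves uniform estimates on the approximations, and then one takes a limit. For Barlow and Bass \cite{BB,BB3}, the estimate is a Harnack inequality. For Kusuoka and Zhou \cite{KZ}, it is the inequality $\lambda_n\lesssim R_n$ between the Poincar\'e constants and the resistance constants. This inequality was proved analytically on unconstrained Sierpinski carpets by Cao and Qiu \cite{CQ1}, and recently on all generalized Sierpinski carpets by Murugan \cite{M}. In each case the limit has sub-Gaussian heat kernel estimates.

The first step can fail. Cao and Qiu \cite{CQ2} found a Sierpinski carpet like fractal (LSC) that is planar and fully symmetric, and yet carries no standard self-similar Dirichlet form. Sufficient conditions for existence on LSC were later given in \cite{CQW}. The example raises the question of whether something weaker can survive. Can random walks converge to a diffusion although the estimates fail? A related problem, discussed by Barlow \cite{B}, is to separate the construction of a diffusion from the proof of its regularity.

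The known characterizations of heat kernel estimates do not answer this, since they consist of scale-invariant inequalities. Besides volume doubling, they ask for a Poincar\'e inequality in the Gaussian case \cite{D}, for resistance estimates in the strongly recurrent case \cite{BCK}, and for Poincar\'e and cutoff Sobolev inequalities in general \cite{BB4,BBK}. Eriksson-Bique \cite{E2} has recently replaced the cutoff Sobolev inequality by a capacity bound. It is also known that the estimates yield subsequential scaling limits and pass to them \cite{Ch,CH}.

In this paper we prove the converse of the last statement, for graphs of any dimension and with no symmetry or self-similarity. \emph{If the rescalings of a random walk, over all base points and large scales, are relatively compact, and every limit is irreducible with a regular Dirichlet form, then the walk satisfies two-sided sub-Gaussian heat kernel estimates} (Theorem \ref{thm31}). Volume doubling is not assumed. The limits need not be unique, and they are not assumed to have heat kernels or continuous paths. Thus the sub-Gaussian estimates, and the parabolic Harnack inequality with them, are equivalent to a qualitative property.

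On an LSC it is enough to look at the walks on the whole fractal, and the time scale need not be prescribed. We show that a sub-Gaussian diffusion exists if and only if $\lambda_n\lesssim R_n$, and that this holds if and only if, in some time scale, the walks are tight with continuous ergodic limits (Theorem \ref{thm41}). So the answer to the question above is negative on every LSC, and no construction by convergence of these walks can avoid the Kusuoka--Zhou inequality.

We briefly explain the proof. A direct compactness argument is not available, because functions of bounded energy are not known to be precompact in $L^2$ until the Poincar\'e inequality has been proved. Weak compactness and irreducibility give only
\[
\big|[f]_Q-[f]_{Q'}\big|\leq \tfrac18+C\,(\text{rescaled energy of }f)^{1/2},\qquad 0\leq f\leq 1,
\]
for the averages of $f$ on nearby cubes. We remove the error $\frac18$ by applying this to all truncations of $f$, and following the distribution function of $f$ from each cube to its children.

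Similarly, regularity gives cutoff functions only up to sets of small measure, and such a set may be a very good conductor. If the capacity bound fails, we choose a ball where it fails almost as badly as on any smaller ball. The electric current of that ball is then spread out enough to be seen by volume averages. In the limit it becomes a short circuit between two disjoint compact sets, which contradicts regularity.

Several ideas have earlier sources. Regularity by compactness goes back to Bombieri and Giusti \cite{BG} and to Avellaneda and Lin \cite{AL}, who work in settings where strong compactness is available. Eriksson-Bique \cite{E1} derives Poincar\'e inequalities from weaker connectivity conditions, by a different argument with curves. The truncations are those of Maz'ya, and the convergence of semigroups is handled as in \cite{KS}. Limits of curve families with nearly extremal modulus are used by Bourdon and Kleiner \cite{BK}. Bounding the mass of a flow by cutoffs and summing over scales is used by Murugan \cite{M}, who builds on \cite{AES}. In \cite{M} the decay comes from reflections, while here it comes from spreading the mass along the flow lines. The final step from the Poincar\'e and capacity inequalities to the heat kernel relies on the preprint \cite{E2}.

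Section \ref{sec2} contains the definitions and the known results that we use. Section \ref{sec3} treats general graphs, and Section \ref{sec4} treats LSC.

\section{Graphs and scaling limits}\label{sec2}
Let $G$ be an infinite connected graph with symmetric weights $c_{xy}>0$ on its edges, and let $\bm(x)=\sum_yc_{xy}$. We always assume that, for some $p_0>0$,
\begin{equation}\label{eqn21}
c_{xy}\geq p_0\,\bm(x)\quad\text{for every edge }xy.
\end{equation}
Let $d$ be the graph distance, $B(x,r)=\{y:d(x,y)\leq r\}$ and $V(x,r)=\bm(B(x,r))$. For $D\subset G$, let $[f]_D$ be the $\bm$-average of $f$ on $D$, and let
\[\mcE_D(f)=\sum_{\text{edges }xy\text{ in }D}c_{xy}\big(f(x)-f(y)\big)^2,\qquad \mcE=\mcE_G.\]
Let $X_t$ be the walk that jumps from $x$ to $y$ at rate $c_{xy}/\bm(x)$. Write $p(t,x,y)=\bP_x(X_t=y)/\bm(y)$, and let $\tau_D$ be the exit time from $D$. Finally, let
\[\capa(x,r)=\min\big\{\mcE(\varphi):\varphi=1\text{ on }B(x,r),\ \varphi=0\text{ off }B(x,2r)\big\}.\]
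We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{definition}\label{def21}
Let $\beta\geq2$. The following conditions are required for all $x,y\in G$, all $r\geq1$ and all functions $f$.

\noindent\emph{(VD).} $V(x,2r)\lesssim V(x,r)$.

\noindent\emph{(PI$_\beta$).} $\sum_{B(x,r)}(f-[f]_{B(x,r)})^2\bm\lesssim r^\beta\mcE_{B(x,Ar)}(f)$, for some fixed $A\geq1$.

\noindent\emph{(Cap$_\beta$).} $\capa(x,r)\lesssim r^{-\beta}V(x,r)$.

\noindent\emph{(HK$_\beta$).} For $t\geq\max\{1,d(x,y)\}$,
\begin{equation}\label{eqn22}
\frac{c_1e^{-c_2(d(x,y)^\beta/t)^{1/(\beta-1)}}}{V(x,t^{1/\beta})}\leq p(t,x,y)\leq\frac{c_3e^{-c_4(d(x,y)^\beta/t)^{1/(\beta-1)}}}{V(x,t^{1/\beta})}.
\end{equation}
\end{definition}

\begin{theorem}[\cite{BB4,BBK,E2,GT}]\label{thm22}
\emph{(HK$_\beta$)} holds if and only if \emph{(VD)}, \emph{(PI$_\beta$)} and \emph{(Cap$_\beta$)} hold. In this case the parabolic Harnack inequality with exponent $\beta$ holds, and
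\begin{equation}\label{eqn23}
\limsup_{r\to\infty}\ \sup_x\ \bP_x\big(\tau_{B(x,r)}\leq\eta r^\beta\big)=o(\eta)\quad\text{as }\eta\to0.
\end{equation}
\end{theorem}

The sufficiency is the resistance conjecture, which is \cite[Theorem 1.1]{E2}. That theorem is stated for metric measure Dirichlet spaces, not necessarily geodesic. Applied to the cable system of $G$ with the metric $\max\{d^{2/\beta},d\}$, it gives the elliptic Harnack inequality and two-sided capacity bounds. The heat kernel estimates on $G$ then follow from \cite{GT}.

We next define scaling limits. See \cite{FOT} for the terminology of Dirichlet forms.

\begin{definition}\label{def23}
Let $x_n\in G$ and $r_n\to\infty$. We say that $(x_n,r_n)$ has a \emph{scaling limit} if the spaces $(G,d/r_n)$ can be embedded isometrically in one proper metric space $(Z,d_Z)$ so that the following hold.

(a). The points $x_n$ converge to some $o\in Z$, and the measures $\mu_n=\bm/V(x_n,r_n)$ converge vaguely to a Radon measure $\mu$.

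(b). There is a conservative $\mu$-symmetric Markov process with c\`adl\`ag paths on $Y=\operatorname{supp}\mu$ with the following property. For each nonnegative $g\in C_c(Z)$, the law of $(X_{tr_n^\beta})_{t\geq0}$ with initial measure $g\mu_n$ converges weakly, in the Skorokhod space $D([0,\infty),Z)$, to the law of this process with initial measure $g\mu$.

We call the limit \emph{irreducible}, or \emph{regular}, if its Dirichlet form $(\mcE^Y,\mcF^Y)$ on $L^2(Y,\mu)$ is so.
\end{definition}

Write $P^n_t$ and $P_t$ for the semigroups of the rescaled walk and of the limit. Write $\langle\cdot,\cdot\rangle_n$ and $\langle\cdot,\cdot\rangle$ for the inner products of $L^2(\mu_n)$ and $L^2(\mu)$. By stationarity the limit has no fixed jump times, so
\begin{equation}\label{eqn24}
\langle g,P^n_th\rangle_n\to\langle g,P_th\rangle,\qquad\forall g,h\in C_c(Z),\ t\geq0.
\end{equation}

Under (VD) we will use the cubes of Christ \cite[Theorem 11]{Chr}, passing to a subsequence of generations if necessary. There are constants $L\geq4$ and $c_*,\alpha>0$, lengths $\ell_k=\ell_0L^k$, and nested partitions $\mcQ_k$ of $G$, $k\in\mathbb Z$, with the following properties. Each $Q\in\mcQ_k$ has diameter at most $\ell_k$, contains a ball $B(x_Q,c_*\ell_k)$, and satisfies
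\begin{equation}\label{eqn25}
\bm\big(\{y\in Q:d(y,G\setminus Q)\leq s\ell_k\}\big)\leq c_*^{-1}s^\alpha\,\bm(Q),\qquad\forall s>0.
\end{equation}
Cubes with $\ell_k<1$ are single points. For fixed $A$, the balls $B(x_Q,A\ell_k)$, $Q\in\mcQ_k$, have bounded overlap, uniformly in $k$.

\section{The heat kernel estimates}\label{sec3}
In this section, we prove the main result.

\begin{theorem}\label{thm31}
Let $\beta\geq2$. The following are equivalent.

\emph{(a).} $G$ satisfies \emph{(HK$_\beta$)}.

\emph{(b).} Every sequence $(x_n,r_n)$ with $r_n\to\infty$ has a subsequence with an irreducible regular scaling limit.

In this case, every scaling limit is a diffusion whose heat kernel satisfies \eqref{eqn22} for all $t>0$. If $\beta=2$, the word `regular' can be omitted in \emph{(b)}.
\end{theorem}

Lemmas \ref{lemma32} and \ref{lemma33} derive (VD) and (PI$_\beta$) from irreducibility. Lemma \ref{lemma34} describes what happens if (Cap$_\beta$) fails. Throughout, we use the rescaled energy
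\[e^A_{x,r}(f)=\Big(\frac{r^\beta\,\mcE_{B(x,Ar)}(f)}{V(x,r)}\Big)^{1/2}.\]

\begin{lemma}\label{lemma32}
Assume that every sequence $(x_n,r_n)$ with $r_n\to\infty$ has a subsequence with an irreducible scaling limit. Then \emph{(VD)} holds. In addition, there are $A,C_0$ such that
\begin{equation}\label{eqn31}
\big|[f]_Q-[f]_{Q'}\big|\leq\tfrac18+C_0\,e^A_{x,\ell_k}(f)
\end{equation}
for all $f:G\to[0,1]$, $k\in\mathbb Z$, $x\in G$, and all $Q,Q'\in\mcQ_k$ contained in $B(x,2L\ell_k)$.
\end{lemma}
\begin{proof}
Suppose that $V(x_n,2r_n)/V(x_n,r_n)\to\infty$. Then $r_n\to\infty$ by \eqref{eqn21}, and no subsequence of $\mu_n$ is locally bounded. This contradicts the assumption, so (VD) holds.

If $2L\ell_k<1$, then $Q=Q'$. If $2L\ell_k\geq1$ and $\ell_k$ is below a fixed bound, then \eqref{eqn31} holds with $A=2L$ and some $C_0$, by \eqref{eqn21} and summation along geodesics from $x$.

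Now suppose that \eqref{eqn31} fails with $A=C_0=n$ for every $n$. We obtain points $x_n$, radii $r_n=\ell_{k_n}\to\infty$, cubes $Q_n,Q_n'$ and functions $0\leq f_n\leq1$ with
\begin{equation}\label{eqn32}
\big|[f_n]_{Q_n}-[f_n]_{Q_n'}\big|>\tfrac18,\qquad e^n_{x_n,r_n}(f_n)\leq\tfrac1n.
\end{equation}
Pass to a subsequence that has an irreducible scaling limit, and along which $f_n\mu_n\to f\mu$ vaguely for some $0\leq f\leq1$.\vspace{0.2cm}

\noindent\textit{Claim $1$.} $\langle f_nh,P_t^ng\rangle_n\to\langle fh,P_tg\rangle$ for all $g,h\in C_c(Z)$ and $t>0$.\vspace{0.2cm}

\textit{Proof of Claim $1$.} For $u\in C_c(Z)$, symmetry and \eqref{eqn24} give
\[\|P^n_tg-u\|_{L^2(\mu_n)}^2=\langle g,P^n_{2t}g\rangle_n-2\langle u,P^n_tg\rangle_n+\langle u,u\rangle_n\to\|P_tg-u\|^2_{L^2(\mu)}.\]
The limit is small for a suitable $u$. The claim follows, since $f_nh$ is bounded in $L^2(\mu_n)$ and $\langle f_nh,u\rangle_n\to\langle fh,u\rangle$.\vspace{0.2cm}

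\noindent\textit{Claim $2$.} $f$ is constant $\mu$-a.e.\vspace{0.2cm}

\textit{Proof of Claim $2$.} Let $D_n=B(x_n,nr_n)$, and let $X'$ be the walk on $D_n$ in which jumps out of $D_n$ are suppressed. It is $\bm$-symmetric with energy $\mcE_{D_n}$, and it can be coupled to agree with $X$ before $\tau_{D_n}$. Fix $t>0$, and put $t_n=tr_n^\beta$. By the spectral theorem,
\[\int_{D_n}\bE_y\big(f_n(X'_{t_n})-f_n(y)\big)^2\,\mu_n(dy)\leq2t\,e^n_{x_n,r_n}(f_n)^2\to0.\]
Let $g,h\in C_c(Z)$ be nonnegative. Tightness in the Skorokhod space gives $\bP_{g\mu_n}(\tau_{D_n}\leq t_n)\to0$. Hence
\[\langle f_nh,P^n_tg\rangle_n-\langle f_ng,P^n_th\rangle_n=\bE_{g\mu_n}\big[h(X_{t_n})\big(f_n(X_{t_n})-f_n(X_0)\big)\big]\to0.\]
By Claim $1$, $\langle fh,P_tg\rangle=\langle fg,P_th\rangle$. So multiplication by $f$ commutes with $P_t$, and the same holds for its spectral projections. Thus every set $\{f>s\}$ is invariant, and irreducibility gives the claim.\vspace{0.2cm}

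Let $a$ be the value of $f$. Fix a Lipschitz $\chi\in C_c(Z)$ that equals $1$ within distance $2L+1$ of $o$. For $s>0$, let $\varphi_n=\chi\cdot\min\{1,d_Z(\cdot,G\setminus Q_n)/s\}$. These functions are precompact in the uniform norm and have a common compact support. So $\int\varphi_n(f_n-a)\,d\mu_n\to0$.

By \eqref{eqn25}, $\|\varphi_n-1_{Q_n}\|_{L^1(\mu_n)}\lesssim s^\alpha\mu_n(Q_n)$ for large $n$, and $\mu_n(Q_n)\asymp1$ by (VD). Letting $n\to\infty$ and then $s\to0$, we get $[f_n]_{Q_n}\to a$. In the same way $[f_n]_{Q'_n}\to a$, which contradicts \eqref{eqn32}.
\end{proof}

The next lemma removes the error term in \eqref{eqn31}. No relation between $A$, $C_0$ and the error $\frac18$ is needed. This matters because Lemma \ref{lemma32} gives no control of $A$ or $C_0$.

\begin{lemma}\label{lemma33}
\emph{(VD)} and \eqref{eqn31} imply \emph{(PI$_\beta$)}.
\end{lemma}
\begin{proof}
Fix $f:G\to\mathbb R$. For a finite set $D$, let $F_D(s)=\bm(D\cap\{f>s\})/\bm(D)$, and
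\[\mcG(D)=\int_{\mathbb R}F_D(1-F_D)\,ds=\frac1{2\bm(D)^2}\sum_{y,z\in D}|f(y)-f(z)|\,\bm(y)\bm(z).\]
A \emph{block of generation $k$ with center $x$} is a nonempty union $U$ of cubes of $\mcQ_k$, all contained in $B(x,2L\ell_k)$. For these cubes, write $p_Q=\bm(Q)/\bm(U)$. By (VD), $p_Q\asymp1$ and $\bm(U)\asymp V(x,\ell_k)$. Each $Q\in\mcQ_{k+1}$ is a block of generation $k$ with center $x_Q$.\vspace{0.2cm}

\noindent\textit{Claim $1$.} $\mcG(U)\leq2\sum_Qp_Q\,\mcG(Q)+32C_0\,e^A_{x,\ell_k}(f)$.\vspace{0.2cm}

\textit{Proof of Claim $1$.} Take any $h>8C_0e^A_{x,\ell_k}(f)$, and let $g_s=\min\{(f-s)^+,h\}/h$. Then $C_0e^A_{x,\ell_k}(g_s)\leq\frac18$, so \eqref{eqn31} gives $|[g_s]_Q-[g_s]_U|\leq\frac14$ for each cube $Q$ of the block. For any $D$, we have $F_D(s+h)\leq[g_s]_D\leq F_D(s)$. The function $a_D(s)=F_D(s)-F_D(s+h)$ has integral $h$. We obtain $|F_Q-F_U|\leq\frac14+a_Q+a_U$, and since $|F_Q-F_U|\leq1$,
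\[(F_Q-F_U)^2\leq\tfrac14|F_Q-F_U|+a_Q+a_U.\]
On the other hand, $F_U=\sum_Qp_QF_Q$, so
\begin{gather*}
F_U(1-F_U)=\sum_Qp_QF_Q(1-F_Q)+\sum_Qp_Q(F_Q-F_U)^2,\\
\sum_Qp_Q|F_Q-F_U|\leq\big[\,|1_{\{f>s\}}-F_U|\,\big]_U=2F_U(1-F_U).
\end{gather*}
Integrating in $s$, we get $\mcG(U)\leq\sum_Qp_Q\mcG(Q)+\frac12\mcG(U)+2h$. The claim follows.\vspace{0.2cm}

\noindent\textit{Claim $2$.} With $A'=A+2L$, we have $|[f]_Q-[f]_U|\lesssim e^{A'}_{x,\ell_k}(f)$ for each cube $Q$ of the block.\vspace{0.2cm}

\textit{Proof of Claim $2$.} We iterate Claim $1$. The iteration stops because $\mcG$ vanishes on single points, and it gives
\[\mcG(U)\lesssim e^A_{x,\ell_k}(f)+\sum_{j\geq0}2^j\sum_{P\in\mcQ_{k-j},\,P\subset U}\frac{\bm(P)}{\bm(U)}\,e^A_{x_P,\ell_{k-j-1}}(f).\]
By the Cauchy--Schwarz inequality, (VD) and bounded overlap, the inner sum is at most $CL^{-\beta j/2}e^{A'}_{x,\ell_k}(f)$, with $C$ independent of $j$. Since $L^{\beta/2}\geq4$, we obtain $\mcG(U)\lesssim e^{A'}_{x,\ell_k}(f)$. Finally, $|[f]_Q-[f]_U|\leq2\mcG(U)/p_Q$.\vspace{0.2cm}

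Given a ball $B(x,r)$, choose $k$ with $\ell_k\leq r<\ell_{k+1}$. Let $U$ be the union of the cubes of $\mcQ_k$ that meet the ball, which is a block with center $x$. Decompose $f-[f]_U$ into its orthogonal martingale differences along $\mcQ_k,\mcQ_{k-1},\dots$. Applying Claim $2$ to $U$ and to every cube inside it, we get
\[\sum_U(f-[f]_U)^2\bm\lesssim\sum_{j\geq0}\ell_{k-j}^\beta\,\mcE_{B(x,(A'+2L)\ell_k)}(f)\lesssim r^\beta\mcE_{B(x,(A'+2L)r)}(f).\]
This implies (PI$_\beta$).
\end{proof}

We will use the following standard fact about currents, see \cite[Section 3.1]{LP}. The unit current $I$ between two sets is the average of the unit flows along a random self-avoiding path $\gamma$ from the first set to the second, and $\bP(e\in\gamma)=|I(e)|$ for each edge $e$. So, for any function $\varphi$,
\begin{equation}\label{eqn33}
\bE\Big[\max_\gamma\varphi-\min_\gamma\varphi\Big]\leq\sum_e|I(e)||\nabla\varphi(e)|\leq\mcE_D(\varphi)^{1/2}\Big(\sum_{e\text{ in }D}\frac{I(e)^2}{c_e}\Big)^{1/2}.
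\end{equation}
Here $D$ is any set that contains both ends of each edge on which $I\cdot\nabla\varphi\neq0$.

\begin{lemma}\label{lemma34}
Assume that \emph{(VD)} and \emph{(PI$_\beta$)} hold and that \emph{(Cap$_\beta$)} fails. Then there are $x_n\in G$, $r_n\to\infty$, $\kappa_n\to\infty$ and probability measures $\nu_n^1,\nu^2_n$ on $G$ with the following properties. Write
\[e_n=e^3_{x_n,r_n},\qquad U^1_n=B(x_n,1.39r_n),\qquad U^2_n=B(x_n,3r_n)\setminus B(x_n,1.61r_n).\]

\emph{(a).} $|\nu^1_n(f)-\nu^2_n(f)|\leq\kappa_n^{-1/2}e_n(f)$ for all $f$.

\emph{(b).} There is $C$, and for each small $\varepsilon>0$ there is $C_\varepsilon$, such that for $i=1,2$, all $f$ and all large $n$,
\[\nu_n^i(|f|)\leq C\varepsilon\,e_n(f)+\frac{C_\varepsilon}{V(x_n,r_n)}\sum_{U^i_n}|f|\,\bm.\]
\end{lemma}
\begin{proof}
For integers $s\geq1$, let $\kappa(y,s)=s^\beta\capa(y,s)/V(y,s)$. This function is unbounded by assumption. Testing with the indicator of $B(y,s)$ gives $\kappa(y,s)\leq s^\beta$. So we can choose $x_n$ and integers $r_n\leq n$ such that $\kappa_n=\kappa(x_n,r_n)$ is at least half of $\sup_{y,\,s\leq n}\kappa(y,s)$. Then $\kappa_n\to\infty$, $r_n\to\infty$, and
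\begin{equation}\label{eqn34}
\kappa(y,s)\leq2\kappa_n,\qquad\forall y\in G,\ s\leq r_n.
\end{equation}
Write $x=x_n$ and $r=r_n$. Let $I$ be the unit current from $B(x,r)$ to $G\setminus B(x,2r)$, and let $\gamma$ be its random path. The energy of $I$ is $1/\capa(x,r)$.

For an integer $t\in[r,2r]$, let $\gamma(t)$ be the first point of $\gamma$ at distance $t$ from $x$. Let $\nu^1_n$ be the law of $\gamma(t)$ when $t$ is an independent uniform integer in $[r,\frac43r]$. Define $\nu^2_n$ in the same way with $[\frac53r,2r]$. Part (a) follows from \eqref{eqn33} with $D=B(x,3r)$.

To prove (b), let $\nu=\nu^i_n$. Consider a generation $j$ with $1\leq\ell_j\leq\varepsilon r$, and put $s=\lfloor\ell_j\rfloor$. A cube $Q\in\mcQ_j$ can contain $\gamma(t)$ for at most $s+1$ values of $t$. Hence
\[\nu(Q)\lesssim\frac sr\,\bP(\gamma\cap Q\neq\emptyset).\]
For $\varepsilon<\frac14$, the path $\gamma$ cannot stay in $B(x_Q,2s)$. We apply \eqref{eqn33} to the minimizer in $\capa(x_Q,s)$, and get
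\[\bP(\gamma\cap Q\neq\emptyset)^2\leq\capa(x_Q,s)\,\mcD_Q,\qquad\mcD_Q=\sum_{e\text{ in }B(x_Q,3s)}\frac{I(e)^2}{c_e}.\]
By \eqref{eqn34} and bounded overlap,
\begin{equation}\label{eqn35}
\sum_{Q\in\mcQ_j}\frac{\nu(Q)^2s^\beta}{V(x_Q,s)}\lesssim\frac{s^2}{r^2}\,\kappa_n\sum_{Q\in\mcQ_j}\mcD_Q\lesssim\frac{s^2}{r^2}\,\frac{\kappa_n}{\capa(x,r)}=\frac{s^2}{r^2}\,\frac{r^\beta}{V(x,r)}.
\end{equation}
Note that the large factor $\kappa_n$ has cancelled.

Let $f_j$ be the function equal to $[f]_Q$ on each $Q\in\mcQ_j$. By (PI$_\beta$) and (VD), we have $|f_{j-1}-f_j|\lesssim e^A_{x_Q,s}(f)$ on $Q$. For small $\varepsilon$, the balls $B(x_Q,As)$ with $\nu(Q)>0$ lie in $B(x,3r)$. The Cauchy--Schwarz inequality and \eqref{eqn35} then give
\[\nu(|f_{j-1}-f_j|)\lesssim\frac{\ell_j}r\,e_n(f).\]
Let $k$ be maximal with $\ell_k\leq\varepsilon r$. Since $f_j=f$ when $\ell_j<1$, summing over $j\leq k$ gives $\nu(|f-f_k|)\lesssim\varepsilon e_n(f)$.

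Finally, for $\varepsilon\leq\frac1{20}$, the cubes of $\mcQ_k$ charged by $\nu$ lie in $U^i_n$. By (VD), each has measure at least $C_\varepsilon^{-1}V(x,r)$. So $\nu(|f_k|)$ is bounded by the second term in (b).
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm31}]
\textit{(b) implies (a).} By Lemmas \ref{lemma32} and \ref{lemma33}, (VD) and (PI$_\beta$) hold. In view of Theorem \ref{thm22}, it remains to prove (Cap$_\beta$). For $\beta=2$ this follows from (VD), by using a Lipschitz cutoff, so regularity is not needed in that case.

Suppose that (Cap$_\beta$) fails. Take the sequence of Lemma \ref{lemma34}, and pass to a subsequence with a regular scaling limit. By regularity, there is $\varphi\in\mcF^Y\cap C_c(Y)$ that equals $1$ where $d_Z(o,\cdot)\leq1.4$ and equals $0$ where $d_Z(o,\cdot)\geq1.6$. Extend it to a function in $C_c(Z)$ with the same two properties. For large $n$, we have $\varphi=1$ on $U^1_n$ and $\varphi=0$ on $U^2_n$.

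Fix $t>0$ and let $u_n=P^n_t\varphi$. For $z\geq0$, both $ze^{-2z}$ and $(1-e^{-z})^2$ are at most $1-e^{-z}$. So, by the spectral theorem, both $t\,e_n(u_n)^2$ and $\|u_n-\varphi\|^2_{L^2(\mu_n)}$ are at most $\langle\varphi,\varphi-P^n_t\varphi\rangle_n$. By \eqref{eqn24}, this converges to $\langle\varphi,\varphi-P_t\varphi\rangle\leq t\mcE^Y(\varphi)$. Now
\[1\leq\nu^1_n(|1-u_n|)+|\nu^1_n(u_n)-\nu^2_n(u_n)|+\nu^2_n(|u_n|).\]
We bound the three terms by Lemma \ref{lemma34} and let $n\to\infty$. Since $\mu_n(U^i_n)\lesssim1$, the result is
\[1\leq\big(2C\varepsilon+C'_\varepsilon\sqrt t\,\big)\,\mcE^Y(\varphi)^{1/2},\]
where $C'_\varepsilon$ does not depend on $t$. Letting $t\to0$ and then $\varepsilon\to0$ gives a contradiction.\vspace{0.2cm}

\textit{(a) implies (b).} This is the known direction, see \cite{Ch,CH}, and we recall the argument. By (VD) and Gromov's compactness theorem, embeddings as in Definition \ref{def23}(a) exist along a subsequence. Fix any such embeddings. By (VD), the images of $G$ converge locally to $Y$ in the Hausdorff sense.

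By the parabolic Harnack inequality, the kernels $V(x_n,r_n)\,p(tr_n^\beta,\cdot,\cdot)$ are locally bounded and equicontinuous for $t>0$. Along a further subsequence, they converge to a continuous symmetric kernel on $Y$ that satisfies \eqref{eqn22} for all $t>0$. By \eqref{eqn23}, no mass escapes to infinity. So this kernel is conservative and satisfies the Chapman--Kolmogorov equation, and the finite-dimensional distributions converge.

Also by \eqref{eqn23}, the rescaled walks are tight and their limit has continuous paths. The limit semigroup is Feller by the upper bound, so its Dirichlet form is regular (see \cite{BBKT}). It is irreducible by the lower bound. Since the embeddings were arbitrary, this also proves the assertion about every scaling limit.
\end{proof}

\section{Sierpinski carpet like fractals}\label{sec4}
Let $\square$ be the unit square, and let $F_ix=\rho_ix+c_i$, $1\leq i\leq N$, with $\sum_i\rho_i^2<1$. Assume that the squares $F_i\square\subset\square$ have disjoint interiors. Assume also that their union is connected, is invariant under the isometries of $\square$, and contains the boundary of $\square$. The attractor $K$ is an LSC in the sense of \cite{CQ2}. Let $d_H<2$ be its Hausdorff dimension. In this section, $\mu$ is the normalized Hausdorff measure on $K$.

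We use the notation of \cite{CQW}. Let $\rho=\min_i\rho_i$, and let $\Lambda_n$ be the set of shortest words $w$ whose contraction ratio is at most $\rho^n$. The \emph{cell graph} $G_n$ has vertex set $\Lambda_n$, with an edge of weight $1$ between $w\neq v$ when $F_wK\cap F_vK\neq\emptyset$. These graphs have uniformly bounded degree. We identify $w$ with the point $F_w(0)\in K$.

For $w\in\Lambda_n$, let $\mcN_k(w)$ be the ball of radius $k$ around $w$ in $G_n$. Let $\mcB_m(w)\subset\Lambda_{n+m}$ be the set of descendants of $w$, and define $\mcB_m$ of a set by taking the union. We write $[f]$ for $\mu$-weighted averages. The three constants of Kusuoka and Zhou are as follows.

\begin{itemize}
\item $\lambda_m$ is the best constant, over all $n$ and $w\in\Lambda_n$, in
\[\rho^{md_H}\sum_{\mcB_m(w)}\big(f-[f]_{\mcB_m(w)}\big)^2\leq\lambda_m\,\mcE_{\mcB_m(w)}(f).\]
\item $\sigma_m$ is the best constant, over all adjacent $w,v\in\Lambda_n$ and all $n$, in
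\[\big([f]_{\mcB_m(w)}-[f]_{\mcB_m(v)}\big)^2\leq\sigma_m\,\mcE_{\mcB_m(\{w,v\})}(f).\]
\item $R_m$ is the infimum, over all $n\geq1$ and $w\in\Lambda_n$, of the effective resistance $R_m(w)$ in $G_{n+m}$ between $\mcB_m(w)$ and the complement of $\mcB_m(\mcN_2(w))$.
\end{itemize}

Let $X^n$ be the walk on $G_n$ started from its stationary law, and let $T_n$ be its relaxation time, that is, the inverse of its spectral gap. A sequence of processes is \emph{$C$-tight} if it is tight in the Skorokhod space and all its limit points have continuous paths.

\begin{theorem}\label{thm41}
For an LSC $K$, the following are equivalent.

\emph{(a).} $K$ carries a $\mu$-symmetric diffusion whose heat kernel satisfies \eqref{eqn22} for $0<t\leq1$ and some $\beta$, with the Euclidean metric and the measure $\mu$.

\emph{(b).} $\lambda_n\lesssim R_n$.

\emph{(c).} The processes $(X^n_{tT_n})_{t\geq0}$ are $C$-tight.

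\emph{(d).} For some sequence $t_n>0$, the processes $(X^n_{tt_n})_{t\geq0}$ are $C$-tight and all their limit points are ergodic.

All four statements fail on the fractal of \cite{CQ2}. In particular, on that fractal there is no sequence $t_n$ for which $(X^n_{tt_n})_{t\geq0}$ converges to an irreducible diffusion.
\end{theorem}

The new implications are those from (d) to (c) and from (c) to (b). We need the following results of \cite{CQW}, where LSC appear among the bordered polygon carpets. They are Propositions 2.7, 3.2 and 3.3, and Theorem 3.6 together with the comment after Theorem 1 of that paper.

\begin{proposition}[\cite{CQW}, following \cite{KZ}]\label{prop42}
\emph{(i).} Cells at graph distance greater than $2$ in $G_n$ are at Euclidean distance at least $c_0\rho^n$, for some $c_0>0$.

\emph{(ii).} $\rho^{(d_H-2)m}\lambda_n\lesssim\lambda_{n+m}\lesssim\lambda_n\sigma_m$ for $m,n\geq1$.

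\emph{(iii).} $(f(v)-[f]_{\mcB_m(w)})^2\lesssim\lambda_m\mcE_{\mcB_m(w)}(f)$ for all $v\in\mcB_m(w)$.

\emph{(iv).} If $\sigma_m\lesssim R_m$, then $\lambda_m\asymp R_m\asymp\rho^{-\theta m}$ for some $\theta>0$. In this case $K$ carries a standard self-similar Dirichlet form, with renormalization factors $\rho_i^\theta$, whose diffusion satisfies Theorem \ref{thm41}\emph{(a)}.
\end{proposition}

By (iii), the resistance diameter of $\mcB_m(w)$ is $O(\lambda_m)$. Since $\mcB_m(w)$ and $\mcB_m(v)$ are joined by an edge when $w,v$ are adjacent, we get $\sigma_m\lesssim\lambda_m$.

The graph $\mcB_m(w)$ is a copy of the cell graph of a partition of $K$ that lies between $\Lambda_{m-1}$ and $\Lambda_{m+1}$ \cite[Lemma 2.3]{CQW}. A refinement of bounded depth changes Poincar\'e constants and resistance diameters only by bounded factors. Hence
\begin{equation}\label{eqn41}
\lambda_{m+1}\asymp\lambda_m,\qquad T_m\asymp\rho^{-md_H}\lambda_m\asymp\bm(G_m)\lambda_m.
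\end{equation}

The next lemma says that $K$ conducts better than a line segment. We will use it to keep currents away from the boundaries of cells.

\begin{lemma}\label{lemma43}
$\sigma_j=o(\rho^{-j})$ as $j\to\infty$.
\end{lemma}
\begin{proof}
First, let $x,y$ be two points on the bottom side of $\square$. The squares of $\Lambda_k$ along this side have heights in $(\rho^{k+1},\rho^k]$, and their boundaries lie in $K$. So we can join $x$ to $y$ in $K$ by a polygonal arc $\Gamma_k$ of bounded length, which follows the upper envelope of these squares and leaves it only within distance $3\rho^k$ of $x$ or $y$. The envelopes for different $k$ are disjoint.

Fix $M$. For large $j$, consider in $G_j$ the average of the unit flows along the cells that meet $\Gamma_M,\dots,\Gamma_{2M-1}$. These flows overlap only within distance $O(\rho^M)$ of $x$ or $y$. So the average has energy $O\big((M^{-1}+\rho^M)\rho^{-j}\big)$. Since $M$ is arbitrary, the resistance in $G_j$ between cells containing $x$ and $y$ is $o(\rho^{-j})$. The same argument applies to two points on any side of any fixed cell.

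Let $\Delta_j$ be the resistance diameter of $G_j$. Any two cells of $\Lambda_k$ are linked by a finite chain of segments lying on sides of cells. Therefore, for each fixed $k$,
\[\Delta_j\leq o(\rho^{-j})+C\Delta_{j-k+1},\]
with $C$ independent of $k$. Choosing $k\geq2$ with $C\rho^{k-1}\leq\frac12$, we obtain $\rho^j\Delta_j\to0$. Finally, $\sigma_j\lesssim\Delta_{j+1}+1$.
\end{proof}

The following is the analogue of Lemma \ref{lemma34}. The extra difficulty is that the worst annulus may lie across the common boundary of two cells. An LSC may have infinitely many such configurations.

\begin{lemma}\label{lemma44}
Suppose that $\lambda_n/R_n$ is unbounded. Then there is $a>0$ such that, for infinitely many $n$, the graph $G_n$ contains two sets at Euclidean distance at least $2a$ whose effective resistance is $o(\lambda_n)$.
\end{lemma}
\begin{proof}
Let $m\to\infty$ through indices at which $\lambda_m/R_m=\max_{i\leq m}\lambda_i/R_i$. Along these indices $R_m=o(\lambda_m)$. Choose $n$ and $w\in\Lambda_n$ with $R_m(w)\leq2R_m$. Let $I$ be the corresponding unit current, and let $\gamma$ be its random path. This path lies in $\mcB_m(\mcN_3(w))$, and its end cells are at distance at least $c_0\rho^n$.

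Let $j$ be a large constant, to be fixed below, and let $m>j$. For $v\in\Lambda_{n+j}$, let $q_v$ be the probability that $\gamma$ meets $\mcB_{m-j}(v)$. The path cannot stay in $\mcB_{m-j}(\mcN_2(v))$, so \eqref{eqn33} gives
\begin{equation}\label{eqn42}
q_v^2\,R_{m-j}(v)\leq\sum_{e\text{ in }\mcB_{m-j}(\mcN_3(v))}I(e)^2.
\end{equation}
We sum over $v$, and use the choice of $m$ and Proposition \ref{prop42}(ii):
\[\sum_vq_v^2\lesssim\frac{R_m}{R_{m-j}}\leq\frac{\lambda_m}{\lambda_{m-j}}\lesssim\sigma_j.\]

Call $v\in\mcB_j(\mcN_3(w))$ \emph{interior} if $\mcN_3(v)\subset\mcB_j(w')$ for a single $w'\in\Lambda_n$. The other cells lie within distance $O(\rho^{n+j})$ of the boundaries of boundedly many squares of $\Lambda_n$, so there are $O(\rho^{-j})$ of them. By the Cauchy--Schwarz inequality, the expected number of these cells visited by $\gamma$ is $O\big((\rho^{-j}\sigma_j)^{1/2}\big)$. By Lemma \ref{lemma43} this is $o(\rho^{-j})$, uniformly in $m$.

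On the other hand, $\gamma$ always visits at least $c\rho^{-j}$ cells of $\Lambda_{n+j}$. So we can fix $j$, independently of $m$, such that the sum of $q_v$ over interior cells is at least $1$. The number of these cells is bounded in terms of $j$. Hence some interior $v$ has $q_v\gtrsim1$, and then $R_{m-j}(v)\lesssim R_m$ by \eqref{eqn42}.

This resistance involves only edges of $\mcB_m(w')$. After rescaling by $F_{w'}^{-1}$, we have two sets at distance at least $c_0\rho^j$, with resistance $O(R_m)$, in the cell graph of a bounded refinement of $\Lambda_{m-1}$. Replace their vertices by the ancestors in $\Lambda_{m-1}$. This increases the resistance by at most a bounded factor, since pulling a function back from $\Lambda_{m-1}$ increases its energy by at most a bounded factor. It changes the distance by $O(\rho^m)$. As $R_m=o(\lambda_{m-1})$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm41}]
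\textit{(c) implies (b).} Suppose that (b) fails, and take the two sets of Lemma \ref{lemma44}. Let $\nu^1_n,\nu^2_n$ be the laws of the first and last points of the random path of the unit current between them. Fix $\eta>0$. Let $g$ be the indicator of the vertices at distance less than $a$ from the first set, and let $u(y)=\bE_y\,g(X^n_{\eta T_n})$. By the spectral theorem and \eqref{eqn41},
\[\mcE(u)\leq\frac{\bm(G_n)}{\eta T_n}\lesssim\frac1{\eta\lambda_n}.\]
So $\nu^1_n(u)-\nu^2_n(u)\to0$ by \eqref{eqn33}. Hence, for large $n$, it is impossible that $u\geq\frac34$ on the first set and $u\leq\frac14$ on the second. Thus some vertex $y$ satisfies
\[\bP_y\big(|X^n_{\eta T_n}-y|\geq a\big)\geq\tfrac14.\]
The resistance diameter of $G_n$ is $O(\lambda_n)$. By the commute time identity and \eqref{eqn41}, the walk hits $y$ before time $CT_n$ with probability at least $\frac12$, where $C$ does not depend on $\eta$. So, with probability at least $\frac18$, it moves a distance $a$ in a time interval of length $\eta T_n$ that starts before $CT_n$. Since $\eta$ is arbitrary, (c) fails.\vspace{0.2cm}

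\textit{(d) implies (c).} It suffices to show that $T_n\lesssim t_n$, since $C$-tightness passes to shorter time scales. Suppose that $t_n/T_n\to0$ along a subsequence. Let $f_n$ be an eigenfunction for the spectral gap, with mean $0$ and variance $1$ under the stationary law. Then $\mcE(f_n)\asymp1/\lambda_n$.

By Proposition \ref{prop42}(ii) and (iii), the oscillation of $f_n$ on $\mcB_{n-k}(\mcN_2(w))$, for $w\in\Lambda_k$, is $O(\rho^{(2-d_H)k/2})$. By part (i), the functions $f_n$ are equicontinuous. Along a further subsequence, they converge uniformly to some $f\in C(K)$, and the processes converge to a stationary process $\xi$. The variance of $f(\xi_0)$ is $1$. However,
\[\bE\big(f_n(X^n_{tt_n})-f_n(X^n_0)\big)^2=2\big(1-e^{-tt_n/T_n}\big)\to0.\]
So $f(\xi_t)=f(\xi_0)$ for all $t$, and $\xi$ is not ergodic, which is a contradiction.\vspace{0.2cm}

\textit{(c) implies (d).} Take $t_n=T_n$. Two functionals of the rescaled path that depend on time intervals at distance $t$ have correlation at most $e^{-t}$. This bound passes to every limit point, which is therefore mixing.\vspace{0.2cm}

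\textit{(b) implies (a) and (c).} Since $\sigma_m\lesssim\lambda_m$, Proposition \ref{prop42}(iv) applies and gives (a). It also gives $T_m\asymp\rho^{-\beta m}$, with $\beta=\theta+d_H$.

For (c) we use the usual argument for strongly recurrent graphs \cite{BCK}. Fix a large $k$ and let $n\to\infty$. Let $x\in\mcB_{n-k}(w)$ with $w\in\Lambda_k$, and put $D=\mcB_{n-k}(\mcN_2(w))$. Write $R$ for effective resistance in $G_n$. The Green function of $D$ satisfies
\begin{gather*}
g_D(x,x)=R(x,D^c)\geq R_{n-k},\qquad g_D(y,z)\leq R(y,D^c)\lesssim\lambda_{n-k},\\
|g_D(x,y)-g_D(x,x)|^2\leq R(x,y)\,g_D(x,x).
\end{gather*}
So $g_D(x,y)\geq\frac12R_{n-k}$ on the cell of $\Lambda_{k+j}$ containing $x$, for a large constant $j$. It follows that $\bE_x\tau_D\gtrsim T_{n-k}\gtrsim\max_y\bE_y\tau_D$. Hence $\bP_x(\tau_D\leq cT_{n-k})\leq1-c$ for some $c>0$.

To move a Euclidean distance $b$, the walk must make at least $c'b\rho^{-k}-1$ successive exits of this kind. So the probability of doing so by time $cT_{n-k}\asymp\rho^{\beta k}T_n$ is at most $(1-c)^{c'b\rho^{-k}-1}$, uniformly in the starting point. This is $o(\rho^{\beta k})$ as $k\to\infty$, which is the analogue of \eqref{eqn23} and gives $C$-tightness.\vspace{0.2cm}

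\textit{(a) implies (b).} Let $\mcE^K$ be the Dirichlet form of the diffusion, and put $\theta=\beta-d_H$. The heat kernel estimates imply the Poincar\'e inequality and the capacity upper bound on $K$ \cite{BBK}. So each $w\in\Lambda_n$ has a cutoff $\psi_w$ with the following properties: it equals $1$ on $F_wK$, it vanishes on the cells outside $\mcN_2(w)$, and $\mcE^K(\psi_w)\lesssim\rho^{-\theta n}$.

By the Poincar\'e inequality, the averages of $\psi_w$ on the cells of $\Lambda_{n+m}$ have graph energy $O(\rho^{\theta m})$. Thus $R_m\gtrsim\rho^{-\theta m}$. Conversely, given $g$ on $\Lambda_n$, let $f=\sum_wg(w)\psi_w/\sum_w\psi_w$. Regarding $g$ as a step function on $K$, we have
\[\mcE^K(f)\lesssim\rho^{-\theta n}\mcE(g),\qquad\|f-g\|_{L^2(\mu)}^2\lesssim\rho^{nd_H}\mcE(g).\]
The Poincar\'e inequality for $f$ on $K$ now gives $\lambda_n\lesssim\rho^{-\theta n}$.\vspace{0.2cm}

Finally, the fractal of \cite{CQ2} has no standard self-similar Dirichlet form, by Theorem 3.1 of that paper. So (b) fails on it, by Proposition \ref{prop42}(iv). A stationary irreducible symmetric diffusion is ergodic, so convergence to such a process would imply (d).
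\end{proof}

We end with two remarks.

\begin{remark}
Irreducibility cannot be dropped from Theorem \ref{thm31}. If two copies of $\mathbb Z^3$ are joined by one edge, then \emph{(PI$_2$)} fails. The scaling limit at that edge is Brownian motion on two copies of $\mathbb R^3$ with one common point, which is regular but reducible. The base points must also be allowed to move. Attach a box of side $n$ to $\mathbb Z^3$ by one edge at $(4^n,0,0)$, for each $n$. The scaling limit at the origin is still Brownian motion on $\mathbb R^3$, but \emph{(PI$_2$)} fails at the boxes.
\end{remark}

\begin{remark}
The proofs in Section \ref{sec3} use the time scale $r^\beta$ only through its polynomial growth. They give the Poincar\'e and capacity inequalities for any time scale $\Psi$ with $(R/r)^{\beta_1}\lesssim\Psi(R)/\Psi(r)\lesssim(R/r)^{\beta_2}$ for $r\leq R$, where $\beta_1>0$, once $L$ is chosen with $L^{\beta_1}\geq16$. The existence of a smallest scale, on the other hand, is used in two places. It stops the iteration in Lemma \ref{lemma33}, and it allows the choice \eqref{eqn34}. For this reason, we have not decided whether every standard self-similar Dirichlet form on an LSC, given without any approximating walks, has sub-Gaussian heat kernel estimates.
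\end{remark}

\end{document}
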